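# Mass lumping of arbitrary order on arbitrary geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every quasi-uniform finite element or spline space with a stable local basis, fitted or cut, has another local basis in which row-sum mass lumping is positive and optimally accurate. This holds in every degree and dimension, without enriching the space. For cut spectral elements the basis changes only in a boundary layer of width $O(h)$, and the explicit scheme is stable up to the critical time step of the uncut mesh, for every cut. We also construct diagonal-norm summation-by-parts operators of every order on Cartesian grids in Lipschitz domains. On a smooth domain in two or more dimensions, the central difference of order $2\nu$ has such a boundary closure of degree $p$ if and only if $\nu\ge p+1$.

## 1. Introduction

An explicit wave solver should have a positive diagonal mass matrix, high order, and a time step that the geometry does not restrict. Gauss–Lobatto spectral elements achieve this on good fitted tensor-product meshes. In other settings, the best results we know are the following.

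* **Cut meshes.** Burman, Hansbo and Larson [1] combine discrete extension with lumping for piecewise linear elements. They obtain optimal order for time steps $k\le ch$, with $c$ sufficiently small. Extension does not in general give positive lumped masses [2, 3]. High-order cut methods use non-diagonal mass matrices near the boundary [4, 5] or discontinuous elements [6]. In [5], the time step of a fitted mesh is recovered numerically.
* **Splines.** Row-sum lumping of B-splines is observed to be second order in every degree [7]. Approximate dual bases give high order on tensor-product patches, in Petrov–Galerkin form [8]. Interpolatory spline bases have global support and may give negative masses. Voet and Sande [9] describe effective lumping as an open problem. They also suggest that all nonnegative bases suffer from the second-order barrier, for which a general proof was lacking.
* **Simplices.** High-order lumped elements are found degree by degree, by enriching the space [10, 11]. For the unenriched triangle, Appleton and Helenbrook [12] rule out an accurate diagonal mass matrix among bases of vertex, edge and interior functions.
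* **Finite differences.** The classical one-dimensional diagonal-norm summation-by-parts (SBP) operators pair interior order $2p$ with boundary degree $p$ [13]. Hicken, Yan and Kaur [14] construct SBP operators on complex domains. They seek positive weights by solving a global linear inequality numerically.

Theorem 1 gives one construction for the first three settings. Theorem 2 proves optimal convergence of the fully explicit scheme. Theorem 3 shows that the eigenvalue error due to lumping can be made two orders smaller than the Galerkin error, and proves the barrier for nonnegative bases. Theorem 4 gives the finite difference result and its sharpness.

The construction solves only small linear systems on blocks of diameter about $Lh$, with $L$ independent of $h$ and of the cut. We do not optimize $L$, track the dependence on the degree, or report experiments. Integrals over cut elements are assumed exact.

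Several ingredients have precedents. The moment conditions (3) below are those of coiflets [15]. Step 1 of the construction is a least-squares quadrature correction [16]. Step 2 is in the spirit of wavelet lifting [17], and Step 3 absorbs selective mass scaling [18] into the basis.

## 2. Results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $n$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$. Let $\mathbb P_p$ be the polynomials of total degree at most $p$, where $p\ge1$.

### 2.1 Local bases

Consider finitely many nodes $x_i\in\overline\Omega$ and continuous piecewise polynomials $\varphi_i$ on $\overline\Omega$. Put $\Phi v=\sum_i v_i\varphi_i$ and $\hat g=(g(x_i))_i$. We call $(\varphi_i)$ a *local basis* of its span $V_h$ if the following hold with a fixed constant $\kappa\ge1$.

* **(A1)** Each ball of radius $h$ contains at most $\kappa$ nodes, counted with multiplicity. Each point of $\Omega$ is within $\kappa h$ of a node.
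* **(A2)** $\varphi_i$ vanishes outside the closed ball $B(x_i,\kappa h)$, and $|\varphi_i|+h|\nabla\varphi_i|\le\kappa$.
* **(A3)** $\mathbb P_p\subset V_h$, and $|v_i|\le\kappa h^{-d/2}\|\Phi v\|_{L^2(\Omega\cap B(x_i,\kappa h))}$ for all $v$ and $i$.

The family is *nodal* if $\Phi\hat q=q$ for all $q\in\mathbb P_p$. A node is *regular* if $\operatorname{dist}(x_i,\Gamma)>\kappa h$.

Let $m\in\{p-1,p\}$. A nodal family is *lumped in the interior to degree $m$* if two conditions hold. First, $\int_\Omega\varphi_i\ge h^d/\kappa$ at regular nodes. Second, $\Omega$ has a partition into cells of diameter at most $\kappa h$ such that every cell $e$ with $\operatorname{dist}(e,\Gamma)>\kappa h$ satisfies
$$\int_e q\varphi_i=q(x_i)\int_e\varphi_i\qquad\text{for all } i\text{ and } q\in\mathbb P_m. \tag{1}$$

**Examples.** Lagrange bases on shape-regular quasi-uniform fitted meshes are local bases. So are the extended bases of cut methods [1, 19, 20], defined as follows.

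Take a Lagrange or uniform tensor-product B-spline basis on a background mesh. Keep the indices whose support contains a whole element in $\overline\Omega$. Let $x_i$ be the Lagrange node or, for splines, a point of that element. Define each remaining coefficient by polynomial extension from an interior element at distance $O(h)$. Such extension is uniformly bounded, which gives (A2). Norm equivalence on interior elements gives (A3). The constant $\kappa$ does not depend on the cut.

Extended linear elements are lumped in the interior to degree $0$. Extended Gauss–Lobatto elements on a Cartesian mesh are lumped in the interior to degree $p-1$, because the Gauss–Lobatto rule integrates $q\varphi_i$ exactly.

Positivity is an issue even for $p=1$. On the integer grid, let $\Omega$ end at $t\in(0,1)$ and extend from $[-3,-2]$, so that $v_1=4v_{-2}-3v_{-3}$. The lumped mass at $-3$ is $1-3t^2/2$, which can be negative.

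### 2.2 The lumping theorem

For Neumann conditions let $a_h(u,v)=(\nabla u,\nabla v)$. For Dirichlet conditions use Nitsche's form
$$a_h(u,v)=(\nabla u,\nabla v)-\int_\Gamma(v\,\partial_nu+u\,\partial_nv)+\frac\gamma h\int_\Gamma uv,$$
with a fixed $\gamma\ge\gamma_0(\Omega,p,\kappa)$ as in Lemma 5.

**Theorem 1.** *Let $(\varphi_i)$ be a local basis and let $\Lambda>0$. There are $C,h_0>0$, depending only on $\Omega,p,\kappa,\gamma$ and a positive lower bound for $\Lambda$, such that the following hold for $h\le h_0$.*

**I.** *With $m=p$, there are a basis $\psi_i=\sum_jT_{ji}\varphi_j$ of $V_h$ and weights $w_i$ with these properties.*

*(a) The entries of $T$ and $T^{-1}$ are bounded by $C$ and vanish when $|x_i-x_j|>Ch$.*

*(b) The weights and basis satisfy*
$$C^{-1}h^d\le w_i\le Ch^d, \tag{2}$$
$$\sum_iq(x_i)\psi_i=q\quad(q\in\mathbb P_p),\qquad \int_\Omega q\psi_i=w_iq(x_i)\quad(q\in\mathbb P_m). \tag{3}$$

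*(c) With $W=\operatorname{diag}(w_i)$ and $K_{ij}=a_h(\psi_j,\psi_i)$, one has $\lambda_{\max}(W^{-1}K)\le\Lambda h^{-2}$.*

**II.** *Suppose that $(\varphi_i)$ is lumped in the interior to degree $m$, and that*
$$a_h(\Phi v,\Phi v)\le\Lambda h^{-2}\sum_iv_i^2\int_\Omega\varphi_i\quad\text{for all $v$ supported on regular nodes.} \tag{4}$$
*Then (a)–(c) can be achieved with this $m$ and this $\Lambda$, and with $\psi_i=\varphi_i$ whenever $\operatorname{dist}(x_i,\Gamma)>Ch$.*

Taking $q=1$ in (3) gives $w_i=\sum_j(\psi_i,\psi_j)$. Thus $W$ is the ordinary row-sum lumped mass matrix of the new basis.

For cut linear or spectral elements, enlarge $\kappa$ so that the basis functions at regular nodes are those of the background mesh. Then (4) holds with $\Lambda h^{-2}$ equal to the largest lumped eigenvalue of the *uncut* mesh. So the boundary does not reduce the critical time step at all.

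### 2.3 Convergence

Write $\Psi v=\sum_iv_i\psi_i$ and $\mathcal L=W^{-1}K$. For $u_{tt}-\Delta u=f$ we use the modified-equation scheme [21] of order $2s$ with step $k$. The case $s=1$ is leapfrog. Set $U^0=\hat u(0)$ and
$$U^{n,0}=U^n,\qquad U^{0,1}=\hat u_t(0),\qquad U^{n,l+2}=-\mathcal LU^{n,l}+\partial_t^l\hat f(nk),$$
$$U^1=\sum_{l=0}^{2s}\frac{k^l}{l!}U^{0,l},\qquad U^{n+1}-2U^n+U^{n-1}=2\sum_{l=1}^s\frac{k^{2l}}{(2l)!}U^{n,2l}.$$
The scheme uses only nodal values of the data and solves no linear system.

**Theorem 2.** *Let $\Gamma$ be smooth, and let $u$ be a smooth solution on $\overline\Omega\times[0,t_*]$ with homogeneous Dirichlet or Neumann conditions. In either case of Theorem 1, for all $0<k\le2h/\sqrt\Lambda$,*
$$\max_{nk\le t_*}\Big(\|u(nk)-\Psi U^n\|+h\|\nabla(u(nk)-\Psi U^n)\|\Big)\le C_{u,s,t_*}\,(h^{p+1}+k^{2s}).$$

Let $\lambda_j^G$ be the $j$th Galerkin eigenvalue of $a_h$ on $V_h$, computed with the exact mass matrix. Let $\lambda_j^L$ be the $j$th eigenvalue of $\mathcal L$.

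**Theorem 3.** *Let $\Gamma$ be smooth, fix $j$, and let $h$ be small.*

*(a) $|\lambda_j^L-\lambda_j^G|\le C_jh^{2m+2}$.*

*(b) In the Dirichlet case, row-sum lumping in any local basis with $\varphi_i\ge0$ and $\sum_i\varphi_i=1$ gives a $j$th eigenvalue at most $\lambda_j^G-c_jh^2$, with $c_j>0$.*

The Galerkin eigenvalue error is $O(h^{2p})$, whereas in case I lumping contributes only $O(h^{2p+2})$. By (b), sign changes in the basis are necessary for optimal order when $p\ge2$.

### 2.4 Finite differences

Write $(u,v)_W=\sum_iw_iu_iv_i$, with norm $\|\cdot\|_W$. An *SBP family of degree $p$* consists, for each small $h$, of weights satisfying (2), matrices $D_1,\dots,D_d$, and a boundary reconstruction $Rv=\sum_iv_iR_i$, with the following properties.

* The entries $(D_j)_{il}$ are bounded by $C/h$ and vanish for $|x_i-x_l|>Ch$.
* The functions $R_i$ on $\Gamma$ are bounded by $C$ and vanish outside $B(x_i,Ch)$.
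* For $q\in\mathbb P_p$, one has $D_j\hat q=\widehat{\partial_jq}$ and $R\hat q=q|_\Gamma$.
* For all $u,v$ and $j$,
$$(u,D_jv)_W+(D_ju,v)_W=\int_\Gamma n_j\,Ru\,Rv. \tag{5}$$

Suppose the nodes are the points in $\Omega$ of a translate of $h\mathbb Z^d$. The family *closes the central difference of order $2\nu$* if, at nodes farther than $Ch$ from $\Gamma$, $w_i=h^d$ and $D_j$ is the standard $(2\nu+1)$-point central difference.

**Theorem 4.**

*(a) On every bounded Lipschitz domain, nodes satisfying (A1) carry SBP families of every degree.*

*(b) If $\nu\ge p+1$, there is an SBP family of degree $p$ that closes the central difference of order $2\nu$. Its constants do not depend on the position of the grid.*

*(c) Suppose $d\ge2$, $1\le\nu\le p$, and $\Gamma$ has a smooth piece on which $n_1n_2(n_1^2-n_2^2)\ne0$. Then no family as in (b) exists, even along a sequence $h\to0$.*

Every smooth bounded domain with $d\ge2$ has such a piece. Thus the classical pairing of interior order $2p$ with boundary degree $p$ is impossible on a disc, while interior order $2p+2$ is always possible.

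## 3. Proof of Theorem 1

Let $H=Lh$. Until the end of Step 4, the constants $c,C$ and those implied by $\asymp$ are **independent of $L$ and $\Lambda$**. We take $L$ large and then $h_0$ small. For an index set $N$ put $|v|_N^2=h^d\sum_{i\in N}v_i^2$, and omit $N$ when it contains all indices.

### Blocks

We use two standard properties of Lipschitz domains. Let $x\in\overline\Omega$ and $0<t\le r\le r_0$. Then $\Omega\cap B(x,r)$ contains a ball of radius $cr$. Also, the points of $B(x,r)$ within distance $t$ of $\Gamma$ form a set of measure at most $Ctr^{d-1}$. The second property holds for the boundary of any convex set as well.

Choose a maximal $H$-separated set $\{z_b\}\subset\overline\Omega$. Let $\{U_b\}$ be its Voronoi partition of $\mathbb R^d$, with ties broken in a fixed order. Each $U_b$ is convex, and $U_b\cap\overline\Omega\subset B(z_b,H)$. Put $\Sigma_b=\partial U_b\cup\Gamma$. There is a ball $O_b\subset U_b\cap\Omega$ of radius $cH$ at distance at least $cH$ from $\Sigma_b$.

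In case II use the given cells. In case I use any partition of $\Omega$ into cells of diameter at most $h$. Assign each cell to one $U_b$ that it meets, and let $\Omega_b$ be the union of the cells assigned to $b$. Define
$$I_b=\{i:x_i\in U_b\},\qquad I_b^\circ=\{i\in I_b:\operatorname{dist}(x_i,\Sigma_b)>5\kappa h\},$$
$$N_b=\{i:\operatorname{dist}(x_i,U_b\cap\overline\Omega)\le2\kappa h\}.$$

We call $I_b^\circ$ the *core* of the block. The set $N_b$ contains every $i$ for which $B(x_i,\kappa h)$ meets $\Omega_b$, and the sets $N_b$ have bounded overlap. A core node of $b$ belongs to no other $N_{b'}$ and satisfies $B(x_i,\kappa h)\subset\Omega_b$.

By (A1) and the measure bound, only $O(L^{d-1})$ nodes of $N_b$ lie within a fixed multiple of $h$ of $\Sigma_b$. In particular,
$$\#N_b\le CL^d,\qquad \#(N_b\setminus I_b^\circ)\le CL^{d-1}. \tag{6}$$

For $q\in\mathbb P_{2p}$ put $\|q\|_b=\sup_{B(z_b,2H)}|q|$. Then $H\|\nabla q\|_b\le C\|q\|_b$ and, for large $L$,
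$$|\hat q|_{I_b^\circ}^2\asymp|\hat q|_{I_b}^2\asymp\int_{O_b}q^2\asymp\int_{\Omega_b}q^2\asymp H^d\|q\|_b^2. \tag{7}$$
The upper bounds are clear. For the lower bounds, equivalence of norms gives $|q|\ge c\|q\|_b$ on a ball of radius $c'H$ inside $O_b$. By (A1), that ball contains at least $cL^d$ core nodes.

### Step 0. Reduction to a nodal basis

This step is needed only in case I. Use blocks with a fixed $L=L_0$ for which (7) holds. For $q\in\mathbb P_p$ let $\alpha(q)$ be its coefficient vector, so that $\Phi\alpha(q)=q$. Then
$$|\alpha(q)|_{I_b}\asymp H^{d/2}\|q\|_b\asymp|\hat q|_{I_b}.$$
The upper bound follows from (A3). The lower bound follows from (A1), (A2), (7) and the identity $q=\sum_{i\in I_b}\alpha_i(q)\varphi_i$ on $O_b$.

So $\hat q|_{I_b}\mapsto\alpha(q)|_{I_b}$ is an isomorphism between two subspaces of $\mathbb R^{I_b}$, and it and its inverse are uniformly bounded. Extend it by an isometry between the orthogonal complements. The resulting block-diagonal change of basis satisfies (a) and produces a nodal local basis.

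We rename this basis $(\varphi_i)$, enlarge $\kappa$, and form new blocks with $L$ free.

In case I call every block *active*. In case II call $b$ active if $\operatorname{dist}(z_b,\Gamma)\le2H$. A node is active if it lies in $I_b$ for an active $b$. Steps 1–3 will not use the stability inequality in (A3).

### Step 1. Positive weights

Let $\chi_i$ be the indicator of $\Omega\cap B(x_i,\kappa h)$, and set $\theta_i=\chi_i/\sum_j\chi_j$. In case II, replace $\theta_i$ by $\varphi_i$ at regular nodes. In both cases $|\theta_i|\le C$ and $\int_\Omega\theta_i\asymp h^d$. Moreover, $\sum_i\theta_i=1$ at distance more than $2\kappa h$ from $\Gamma$. Hence, for $q\in\mathbb P_{2p}$,
$$\int_{\Omega_b}q-\sum_iq(x_i)\int_{\Omega_b}\theta_i
=\int_{\Omega_b}\Big(1-\sum_i\theta_i\Big)q+\sum_i\int_{\Omega_b}\theta_i\,(q-q(x_i)) \tag{8}$$
is bounded in modulus by $CL^{-1}H^d\|q\|_b$.

For active $b$, choose $g_b\in\mathbb P_{2p}$ so that $h^d\sum_{i\in I_b^\circ}g_b(x_i)q(x_i)$ equals (8) for all $q\in\mathbb P_{2p}$. By (7), $g_b$ exists and $\|g_b\|_b\le C/L$. For inactive $b$ put $g_b=0$. Define
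$$w_i^b=\int_{\Omega_b}\theta_i+h^dg_b(x_i)\mathbf 1_{I_b^\circ}(i),\qquad w_i=\sum_bw_i^b.$$
Then $w_i=\int_\Omega\theta_i+O(h^d/L)$, so (2) holds for large $L$. Also $|w_i^b|\le Ch^d$, and $w_i^b=0$ for $i\notin N_b$. For active $b$, the weights $w_i^b$ integrate $\mathbb P_{2p}$ exactly over $\Omega_b$.

### Step 2. Correcting the moments

For $q\in\mathbb P_m$ define the defect
$$\ell_b(v,q)=\sum_{i\in N_b}v_i\Big(w_i^bq(x_i)-\int_{\Omega_b}q\varphi_i\Big).$$

The $i$th term vanishes if $b$ or $i$ is inactive. Indeed, in that event $\operatorname{dist}(x_i,\Gamma)>H-2\kappa h$ and $w_i^b=\int_{\Omega_b}\varphi_i$, and (1) applies to every cell meeting the support of $\varphi_i$.

Together with nodality and Step 1, this gives, for every block,
$$\ell_b(\hat r,q)=0\qquad(r\in\mathbb P_p,\ q\in\mathbb P_m). \tag{9}$$
Equivalently, every block rule $(w_i^b)_i$ is exact on $\mathbb P_{p+m}$.

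For active $b$ and $r\in\mathbb P_p$, let $J_br$ be the vector equal to $\hat r$ on $I_b^\circ$ and zero elsewhere. The function $\Phi J_br$ is supported in $\Omega_b$. Nodality and (6) give
$$(q,\Phi J_br)=\int_{\Omega_b}qr+O(L^{-1}H^d\|q\|_b\|r\|_b).$$
By (7), this pairing is coercive on $\mathbb P_m$ for large $L$. So there is a unique $r_b(v)\in\mathbb P_m$ with
$$(q,\Phi J_br_b(v))=\ell_b(v,q)\qquad(q\in\mathbb P_m),$$
and it satisfies
$$\|r_b(v)\|_b\le CL^{-d}\sum_{i\in N_b}|v_i|. \tag{10}$$

Define
$$Gv=\sum_{b\text{ active}}J_br_b(v).$$
By (10), Cauchy–Schwarz and bounded overlap, $|Gv|\le C|v|$. By (9), $G\hat r=0$ for $r\in\mathbb P_p$. Also $Gv=0$ if $v$ is supported on inactive nodes. By construction, for every block,
$$\int_{\Omega_b}q\,\Phi(I+G)v=\sum_iw_i^bq(x_i)v_i\qquad(q\in\mathbb P_m). \tag{11}$$

The operator $G$ need not be small, but it is small on its range. To see this, let $r\in\mathbb P_p$. For $b'\ne b$ we have $r_{b'}(J_br)=0$. By (9), $r_b(J_br)=-r_b(\hat r-J_br)$. The vector $\hat r-J_br$ vanishes on the core, so (6), (7) and (10) give
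$$GJ_br\in J_b\mathbb P_p,\qquad |GJ_br|\le CL^{-1}|J_br|. \tag{12}$$

Thus $G$ is block diagonal with norm at most $1/2$ on $\mathcal Z=\bigoplus_bJ_b\mathbb P_p$, which contains its range. Consequently
$$(I+G)^{-1}=I-(I+G|_{\mathcal Z})^{-1}G.$$
Both $I+G$ and its inverse are bounded and couple only nodes at distance at most $4H$.

### Step 3. The basis

On each active block, let $P$ be the $W$-orthogonal projection onto $\{\hat r|_{I_b}:r\in\mathbb P_p\}$. On inactive blocks let $P=I$. Put
$$\delta=L^{-1/2},\qquad S=P+\delta(I-P),\qquad T=(I+G)S,\qquad \Psi=\Phi T.$$

The matrix $S$ is block diagonal and $W$-self-adjoint, and it fixes $\hat q$ for $q\in\mathbb P_p$. Hence $\Psi\hat q=q$. Summing (11) over $b$ gives
$$(q,\Psi v)=(\hat q,Sv)_W=(\hat q,v)_W\qquad(q\in\mathbb P_m).$$
This proves (3).

Since $S^{-1}=P+\delta^{-1}(I-P)$, property (a) holds once $L$ is fixed. At inactive nodes $\psi_i=\varphi_i$. In case II these include all nodes farther than $3H$ from $\Gamma$.

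### Step 4. The time step

Let $A_{ij}=a_h(\varphi_j,\varphi_i)$ and $A(y,z)=z^TAy$. We have $|A_{ij}|\le Ch^{d-2}$, and $A_{ij}=0$ for $|x_i-x_j|>2\kappa h$. Hence $|A(y,z)|\le Ch^{-2}|y||z|$. At regular nodes, $\sum_jA_{ij}=a_h(1,\varphi_i)=0$.

We first show that, for active $b$ and $r\in\mathbb P_p$,
$$|A(J_br,y)|\le C\delta h^{-2}\,|J_br|\,|y|_{I_b}. \tag{13}$$
The vector $AJ_br$ is supported in $I_b$. If all nodes within $2\kappa h$ of $x_i$ belong to $I_b^\circ$, then
$$(AJ_br)_i=\sum_jA_{ij}\big(r(x_j)-r(x_i)\big)=O(h^{d-2}L^{-1}\|r\|_b).$$
Every other nonzero entry is $O(h^{d-2}\|r\|_b)$ and belongs to a node within $7\kappa h$ of $\Sigma_b$. There are $O(L^{d-1})$ such nodes. Therefore
$$\sum_i(AJ_br)_i^2\le Ch^{2d-4}L^{d-1}\|r\|_b^2,$$
and (13) follows from (7).

Now decompose any vector $W$-orthogonally as $v=v^0+u+z$. Here $v^0$ is its inactive part, $u$ is polynomial on each active block, and $z=(I-P)v$. Put $\mu^2=\|u\|_W^2+\|z\|_W^2$.

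Let $u^\circ$ be the restriction of $u$ to the cores. By (6) and (7), $|u-u^\circ|\le C\delta\mu$. Since $Gv^0=0$,
$$Tv=v^0+u^\circ+\eta,\qquad \eta=Gu^\circ+(I+G)(u-u^\circ+\delta z).$$
The vector $\eta$ is supported on active nodes, and $|\eta|\le C\delta\mu$ by (12). From (13) we get $A(u^\circ,v^0)=0$ and
$$A(Tv,Tv)\le A(v^0+\eta,v^0+\eta)+C\delta h^{-2}\mu^2.$$

Split $\eta=\eta'+\eta''$ into its parts on regular and non-regular nodes. Inactive nodes are farther than $H$ from $\Gamma$, so $A(v^0,\eta'')=0$. In case II, apply (4) to $v^0+\eta'$. Its two summands have disjoint supports, and $w_i=\int_\Omega\varphi_i$ at inactive nodes. We obtain
$$h^2A(Tv,Tv)\le\Lambda\|v^0\|_W^2+C(1+\Lambda)\delta\mu^2.$$
In case I we have $v^0=0$, and the same bound is immediate.

Choose $L$ so large that $C(1+\Lambda)\delta\le\Lambda$. Then $h^2a_h(\Psi v,\Psi v)\le\Lambda\|v\|_W^2$, which is (c). ∎

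## 4. Proofs of Theorems 2 and 3

From now on $L$ is fixed and constants may depend on it. Smooth functions are extended smoothly to $\mathbb R^d$. By Theorem 1, $(\psi_i)$ is a nodal local basis. Hence
$$\|\Psi v\|\asymp|v|\asymp\|v\|_W,\qquad h\|\nabla\Psi v\|\le C|v|.$$
For smooth $g$, Taylor's theorem gives the pointwise bound
$$|g-\Psi\hat g|+h|\nabla(g-\Psi\hat g)|\le C_gh^{p+1}. \tag{14}$$

Let $N_b^*$ be the set of nodes in $B(z_b,4H)$. For $0\le l\le p$ define
$$\operatorname{osc}_l(v)^2=\sum_b\min_{q\in\mathbb P_l}|v-\hat q|_{N_b^*}^2.$$
Then $|(I-P)v|\le C\operatorname{osc}_l(v)\le C|v|$, and
$$\operatorname{osc}_l(\hat g)\le C_gh^{l+1},\qquad \operatorname{osc}_0(v)\le Ch\|\Psi v\|_{H^1(\Omega)}. \tag{15}$$
For the last bound, apply (A3) to $\Psi v$ minus a constant. Then use Poincaré's inequality on balls of radius $Ch$ for an $H^1(\mathbb R^d)$ extension of $\Psi v$. The arguments for (14) and (15) apply to every nodal local basis.

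The next lemma records the usual Galerkin estimates in our setting.

**Lemma 5.** *For $\gamma\ge\gamma_0(\Omega,p,\kappa)$, one has $a_h(v,v)\ge\frac12\|\nabla v\|^2$ on $V_h$. Let $\Pi$ be the Ritz projection for $a_h+(\cdot,\cdot)$. If $\Gamma$ and $u$ are smooth, then $\|u-\Pi u\|\le C_uh^{p+1}$.*

*Proof.* Use the nodal basis of Step 0 and a fixed block size, neither of which depends on $\gamma$. By (A2) and (15),
$$h\|\nabla\Phi v\|_{L^2(\Gamma)}^2\le Ch^{-2}\operatorname{osc}_0(v)^2\le C\|\Phi v\|_{H^1}^2.$$
Subtracting the mean of $\Phi v$ replaces the right side by $C\|\nabla\Phi v\|^2$. Young's inequality now gives the first claim. It also gives coercivity of $a_h+(\cdot,\cdot)$ on $V_h$ in the norm
$$\big(\|v\|_{H^1}^2+h^{-1}\|v\|_{L^2(\Gamma)}^2+h\|\partial_nv\|_{L^2(\Gamma)}^2\big)^{1/2},$$
where the boundary terms are omitted in the Neumann case.

In this norm, smooth functions are approximated to order $h^p$, by (14). A function $z\in H^2$ is approximated to within $Ch\|z\|_{H^2}$ by taking as coefficients the averages of an $H^2$ extension over the balls $B(x_i,h)$. Indeed, this operator is local and reproduces $\mathbb P_1$, so the Bramble–Hilbert lemma and the scaled trace inequality apply. Céa's lemma and Aubin–Nitsche duality finish the proof. ∎

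**Lemma 6.** *For all vectors $y,v$ and all smooth $g$,*
$$|(y,v)_W-(\Psi y,\Psi v)|\le C\operatorname{osc}_m(y)\operatorname{osc}_m(v), \tag{16}$$
$$|(\hat g,v)_W-(g,\Psi v)|\le C_gh^{m+2}\|\Psi v\|_{H^1}. \tag{17}$$

*Proof.* For (16), first note that
$$(y,v)_W-(Sy,Sv)_W=(1-\delta^2)\big((I-P)y,(I-P)v\big)_W$$
obeys the stated bound. The rest of the difference is the sum over $b$ of
$$\sum_iw_i^b(Sy)_i(Sv)_i-\int_{\Omega_b}\Psi y\,\Psi v.$$
This symmetric form is bounded by $C|y|_{N_b^*}|v|_{N_b^*}$. By (11), it vanishes if either argument is $\hat q$ with $q\in\mathbb P_m$. Subtracting the best such polynomials and summing proves (16).

For (17), we have similarly
$$|(\hat g,v-Sv)_W|\le C\operatorname{osc}_m(\hat g)\operatorname{osc}_0(v),$$
and (15) applies. The rest is $\sum_bE_b(g,v)$, where
$$E_b(g,v)=\sum_iw_i^bg(x_i)(Sv)_i-\int_{\Omega_b}g\,\Psi v.$$
Let $q_b\in\mathbb P_m$ be the Taylor polynomial of $g$ at $z_b$, and let $c_b$ be the mean of $v$ on $N_b^*$. By (11),
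$$E_b(g,v)=E_b(g-q_b,\,v-c_b\hat 1)+c_bE_b(g,\hat1).$$
The first terms sum to at most $C_gh^{m+1}\operatorname{osc}_0(v)$. The block rule is exact on $\mathbb P_{p+m}\supset\mathbb P_{m+1}$, so $|E_b(g,\hat1)|\le C_gh^{d+m+2}$. Finally, $h^d\sum_b|c_b|\le C|v|$. ∎

**Lemma 7.** *Let $\Gamma$ be smooth, and let $u$ be a smooth function satisfying the boundary condition. Define $Zu$ by $(\mathcal L+I)Zu=\widehat{u-\Delta u}$. Then $|Zu-\hat u|\le C_uh^{p+1}$.*

*Proof.* Put $g=-\Delta u$ and write $\Pi u=\Psi Y$. Consistency gives $a_h(u,\Psi v)=(g,\Psi v)$. So $\xi=Zu-Y$ satisfies
$$a_h(\Psi\xi,\Psi v)+(\xi,v)_W=\big[(\hat g,v)_W-(g,\Psi v)\big]+(\hat u-Y,v)_W-(u-\Pi u,\Psi v).$$
By (14) and Lemma 5, $|\hat u-Y|\le C_uh^{p+1}$. Since $m+2\ge p+1$, estimate (17) bounds the right side by $C_uh^{p+1}\|\Psi v\|_{H^1}$. Take $v=\xi$ and use coercivity. ∎

### Proof of Theorem 2

Put $Z(t)=Zu(t)$. Then
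$$Z''=-\mathcal LZ+\hat f+\tau,\qquad \tau=(Z-\hat u)''-(Z-\hat u).$$
Apply Lemma 7 to the time derivatives of $u$. It shows that each time derivative of $Z$ is bounded and each time derivative of $\tau$ is $O(h^{p+1})$.

The operator $k^2\mathcal L$ is $W$-self-adjoint with spectrum in $[0,4]$. If $\partial_t^lZ$ is computed by the recursion of the scheme, the omitted terms are
$$\sum_{2i\le l-2}(-\mathcal L)^i\,\partial_t^{\,l-2-2i}\tau.$$
After multiplication by $k^l$, they are $O(k^2h^{p+1})$.

Let $\epsilon^n=U^n-Z(nk)$, $\rho=h^{p+1}+k^{2s}$, and $\mathcal C=\sum_{l=0}^s(-k^2\mathcal L)^l/(2l)!$. Taylor's formula gives
$$|\epsilon^0|\le C\rho,\qquad|\epsilon^1-\mathcal C\epsilon^0|\le Ck\rho,$$
$$\epsilon^{n+1}-2\mathcal C\epsilon^n+\epsilon^{n-1}=F^n,\qquad|F^n|\le Ck^2\rho.$$

For $0\le x\le4$, the terms $x^l/(2l)!$ decrease for $l\ge1$. Hence $1-x/2\le\sum_{l=0}^s(-x)^l/(2l)!\le1$, and $\mathcal C$ has spectrum in $[-1,1]$. In terms of the Chebyshev polynomials of the first and second kinds,
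$$\epsilon^n=\mathsf T_n(\mathcal C)\epsilon^0+\mathsf U_{n-1}(\mathcal C)(\epsilon^1-\mathcal C\epsilon^0)+\sum_{l=1}^{n-1}\mathsf U_{n-1-l}(\mathcal C)F^l.$$
On $[-1,1]$ we have $|\mathsf T_n|\le1$ and $|\mathsf U_{n-1}|\le n$. Thus $|\epsilon^n|\le C(1+t_*)^2\rho$. Lemma 7, (14) and the inverse inequality complete the proof. ∎

### Proof of Theorem 3

(a) Let $(\lambda_l,u_l)$ be the exact eigenpairs, with the $u_l$ orthonormal. Standard Galerkin theory gives $\lambda_l^G\to\lambda_l$. The lumped and Galerkin Rayleigh quotients $\mathcal R^L$ and $\mathcal R^G$ are comparable. By (15), (16) and Lemma 5, they differ by at most $Ch^2(1+\mathcal R^G)^2$. So min–max gives $\lambda_l^L\to\lambda_l$.

Choose $J\ge j$ with $\lambda_J<\lambda_{J+1}$. Let $X^L,X^G\subset V_h$ be the spans of the first $J$ lumped and Galerkin eigenfunctions. For $l\le J$, Lemma 7 gives
$$(\mathcal L-\lambda_l)Zu_l=(\lambda_l+1)(\hat u_l-Zu_l)=O(h^{p+1}).$$
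Likewise, the Galerkin residual of $\Pi u_l$ has $L^2$ norm at most $(\lambda_l+1)\|u_l-\Pi u_l\|$. By the spectral gap, each of $X^L$ and $X^G$ contains a function within $O(h^{p+1})$ of $u_l$ in $L^2$. These $J$ functions are almost orthonormal, so they form a basis.

Therefore every unit element $\Psi v$ of either space is within $O(h^{p+1})$ of a unit element of $\operatorname{span}(u_1,\dots,u_J)$. By (14) and (15), $\operatorname{osc}_m(v)\le Ch^{m+1}$. By (16), the two Rayleigh quotients differ by $O(h^{2m+2})$ on $X^L\cup X^G$. Applying min–max in both directions proves (a).

(b) The excess of the lumped mass over the exact mass is
$$\sum_iv_i^2\int_\Omega\varphi_i-\|\Phi v\|^2=\sum_i\int_\Omega\varphi_i\,(v_i-\Phi v)^2. \tag{18}$$
By (A3), $\max\varphi_i\ge c$. By (A2), it follows that $\varphi_i\ge c/2$ on a ball of radius $c'h$ in $\Omega$.

Let $\Phi v\in X^G$ have norm one, and let $u$ be the nearby unit combination of exact eigenfunctions found in (a). Taylor expansion on these balls, (A1), and Poincaré's inequality give
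$$\sum_i\int_\Omega\varphi_i(v_i-u)^2\ge ch^{d+2}\sum_i|\nabla u(x_i)|^2-Ch^4\ge c'h^2.$$
Replacing $u$ by $\Phi v$ changes the square root of the left side by at most $\|u-\Phi v\|=O(h^2)$. So (18) is at least $ch^2\|\Phi v\|^2$ on $X^G$. By min–max, the $j$th lumped eigenvalue is at most $\lambda_j^G/(1+ch^2)$. ∎

## 5. Proof of Theorem 4

### (a) Point clouds

Take blocks of a fixed size for which (7) holds. For $y$ within $O(h)$ of $\Omega$, let $\pi_yv\in\mathbb P_p$ be the least-squares fit to $v$ on $I_b$, where $z_b$ is a nearest centre. By (7), this fit is uniformly bounded and reproduces $\mathbb P_p$.

Let $\zeta_y$, $y\in h\mathbb Z^d$, be the multilinear hat functions. Then $\Phi v=\sum_y\zeta_y\,\pi_yv$ is nodal and satisfies (A2) with a larger $\kappa$. Steps 1–3 of case I give local functions $\psi_i$ and weights $w_i$ satisfying (2) and (3) with $m=p$. Set
$$(Q_j)_{il}=(\psi_i,\partial_j\psi_l),\qquad D_j=W^{-1}Q_j,\qquad Rv=\Psi v|_\Gamma. \tag{19}$$
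By (3), $(D_j\hat q)_i=w_i^{-1}(\psi_i,\partial_jq)=\partial_jq(x_i)$ for $q\in\mathbb P_p$. Green's formula gives (5).

### (b) Closing the central difference

It suffices to treat $p=\nu-1$. Put $\bar p=2\nu-1$. We first build a family of degree $\bar p$ with a translation-invariant interior stencil, and then change that stencil.

On the full lattice, let $\Phi_0$ be the tensor product of the following one-dimensional rule, used in Galerkin difference methods [22]: on each grid interval, interpolate at the $2\bar p+2$ nearest grid points. Its values are continuous functions, and it reproduces $\mathbb P_{2\bar p}$.

On each grid cube $e$, let $\beta_e$ be the product of the quadratic bubbles in the $d$ coordinates. Set $\Phi_1v=\Phi_0v+\beta_er_e$ on $e$, where $r_e\in\mathbb P_{\bar p}$ is determined by
$$\int_eq\,\Phi_1v=\int_e\Phi_0(\hat qv)\qquad(q\in\mathbb P_{\bar p}).$$
Here $\hat qv$ is the entrywise product. If $v=\hat r$ with $r\in\mathbb P_{\bar p}$, then $r_e=0$, so $\Phi_1$ is nodal. Taking $v$ to be a unit vector and comparing a general $q$ with $q=1$ gives (1). The generating functions of $\Phi_1$ are translates of one function and sum to one, so each has integral $h^d$.

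At the required lattice points $y\notin\Omega$, put $v_y=(\pi_yv)(y)$, using fits of degree $\bar p$. This gives a nodal family on $\Omega$ that satisfies (A1) and (A2) and is lumped in the interior to degree $\bar p$. Apply Steps 1–3 of case II and then (19). The result is an SBP family of degree $\bar p$. Away from a layer of width $O(h)$, it has $w_i=h^d$, and $D_j$ is a fixed skew-symmetric convolution divided by $h$.

Write the central difference minus this interior operator as $h^{-1}F(\sigma)$, where $F$ is a Laurent polynomial in the lattice shifts $\sigma=(\sigma_1,\dots,\sigma_d)$. It is skew-symmetric and annihilates $\mathbb P_{2\nu-1}$. Hence it vanishes to order $2\nu$ at $(1,\dots,1)$.

Put $\partial_+^\alpha=(\sigma-1)^\alpha$. Since $(\partial_+^\alpha)^T=\pm\sigma^{-\alpha}\partial_+^\alpha$, Taylor expansion gives Laurent polynomials $C_{\alpha\beta}$ with
$$F=\sum_{|\alpha|=|\beta|=\nu}(\partial_+^\alpha)^TC_{\alpha\beta}(\sigma)\,\partial_+^\beta.$$
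Let $\chi$ be the indicator of the nodes farther than $C_1h$ from $\Gamma$, and define
$$F_\chi=\sum_{|\alpha|=|\beta|=\nu}(\partial_+^\alpha)^T\chi\,C_{\alpha\beta}(\sigma)\,\partial_+^\beta.$$
For large $C_1$, this matrix involves only nodes in $\Omega$. Both $F_\chi$ and $F_\chi^T$ annihilate $\mathbb P_{\nu-1}$.

Replace $Q_j$ by $Q_j+\frac12h^{d-1}(F_\chi-F_\chi^T)$. The added matrix is skew-symmetric, so (5) is preserved. Exactness on $\mathbb P_{\nu-1}$ is preserved too. Away from a layer of width $O(h)$ the added matrix equals $h^{d-1}F$, so $D_j$ is the central difference there.

### (c) The obstruction

Suppose such a family exists. A family of degree $p$ also has degree $\nu$, so we may assume $p=\nu$.

Let $\mathcal N$ be a small neighbourhood of a point of the smooth piece. On $\mathcal N$, let $\varrho$ be the signed distance to $\Gamma$, so that $\nabla\varrho=n$ on $\Gamma$. For $g\in C_c^\infty(\mathcal N)$ put $u=g\varrho^p$ and $v=g_0\varrho^p$, where $g_0\in C_c^\infty(\mathcal N)$ equals one near the support of $g$. We insert $\hat u$ and $\hat v$ into (5).

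* On $\Gamma$, exactness and locality give $R\hat u,R\hat v=O(h^{p+1})$.
* In the boundary layer, $u$, $v$ and the truncation errors of $D_j$ are all $O(h^p)$. The weights there sum to $O(h)$.
* Elsewhere, $D_j\hat u=\partial_ju+c_ph^{2p}\partial_j^{2p+1}u+O(h^{2p+2})$ with $c_p\ne0$, and likewise for $v$.

Replacing the Riemann sum of the leading truncation term by its integral, we obtain
$$\sum_iw_i\,\partial_j(uv)(x_i)+c_ph^{2p}\int_\Omega\big(u\,\partial_j^{2p+1}v+v\,\partial_j^{2p+1}u\big)=O(h^{2p+1}).$$
The integrand equals $\partial_j\sum_{l=0}^{2p}(-1)^l\partial_j^lu\,\partial_j^{2p-l}v$. Since $u$ and $v$ vanish to order $p$ on $\Gamma$, only the term $l=p$ survives there. So the integral is $(-1)^p(p!)^2\int_\Gamma g\,n_j^{2p+1}$. Therefore
$$h^{-2p}\sum_iw_i\,\partial_j(g\varrho^{2p})(x_i)\longrightarrow c\int_\Gamma g\,n_j^{2p+1}, \tag{20}$$
where $c\ne0$ does not depend on $j$ or $g$.

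Let $\omega\in C_c^\infty(\mathcal N)$, and define smooth functions $g_1,g_2$ by
$$g_1\varrho^{2p}=\partial_2(\omega\varrho^{2p+1}),\qquad g_2\varrho^{2p}=-\partial_1(\omega\varrho^{2p+1}).$$
Add (20) for $(j,g)=(1,g_1)$ and $(2,g_2)$. The left sides cancel at every node. On $\Gamma$ we have $g_1=(2p+1)\omega n_2$ and $g_2=-(2p+1)\omega n_1$. Hence
$$\int_\Gamma\omega\,n_1n_2\big(n_1^{2p}-n_2^{2p}\big)=0$$
for every $\omega$. This contradicts the hypothesis on the normal. ∎

## References

1. E. Burman, P. Hansbo, M. G. Larson, Explicit time stepping for the wave equation using CutFEM with discrete extension, *SIAM J. Sci. Comput.* 44 (2022); arXiv:2011.05386.
2. Y. Voet, E. Sande, A. Buffa, Mass lumping and stabilization for immersogeometric analysis, arXiv:2502.00452.
3. C. Hollweck, L. Leidinger, S. Hartmann, M. Wagner, R. Wüchner, Boundary-level-constrained refinement for suppressing trimming-induced high-frequency outliers in explicit isogeometric analysis, arXiv:2609.10161.
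4. S. Sticko, G. Kreiss, Higher order cut finite elements for the wave equation, *J. Sci. Comput.* 80 (2019).
5. T. Bürchner et al., Generalized eigenvalue stabilization for immersed explicit dynamics, arXiv:2509.07632.
6. G. Birke, C. Engwer, S. May, L. Petri, H. Ranocha, An energy-preserving domain of dependence stabilization for the linear wave equation on cut-cell meshes, arXiv:2601.19877.
7. J. A. Cottrell, A. Reali, Y. Bazilevs, T. J. R. Hughes, Isogeometric analysis of structural vibrations, *Comput. Methods Appl. Mech. Engrg.* 195 (2006).
8. R. Hiemstra, T.-H. Nguyen, S. Eisenträger, W. Dornisch, D. Schillinger, Higher order accurate mass lumping for explicit isogeometric methods based on approximate dual basis functions, arXiv:2310.13379.
9. Y. Voet, E. Sande, On the prospects of interpolatory spline bases for accurate mass lumping strategies in isogeometric analysis, arXiv:2510.13510.
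10. G. Cohen, P. Joly, J. E. Roberts, N. Tordjman, Higher order triangular finite elements with mass lumping for the wave equation, *SIAM J. Numer. Anal.* 38 (2001).
11. S. Geevers, W. A. Mulder, J. J. W. van der Vegt, New higher-order mass-lumped tetrahedral elements for wave propagation modelling, *SIAM J. Sci. Comput.* 40 (2018).
12. J. Appleton, B. Helenbrook, A high-order lower-triangular pseudo-mass matrix for explicit time advancement of hp triangular finite element methods, arXiv:1906.10774.
13. H.-O. Kreiss, G. Scherer, Finite element and finite difference methods for hyperbolic partial differential equations, in *Mathematical Aspects of Finite Elements in Partial Differential Equations*, Academic Press, 1974.
14. J. Hicken, G. Yan, S. Kaur, Constructing stable, high-order finite-difference operators on point clouds over complex geometries, arXiv:2409.00809.
15. I. Daubechies, Orthonormal bases of compactly supported wavelets II, *SIAM J. Math. Anal.* 24 (1993).
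16. D. Huybrechs, Stable high-order quadrature rules with equidistant points, *J. Comput. Appl. Math.* 231 (2009).
17. W. Sweldens, The lifting scheme: a construction of second generation wavelets, *SIAM J. Math. Anal.* 29 (1998).
18. L. Olovsson, K. Simonsson, M. Unosson, Selective mass scaling for explicit finite element analyses, *Int. J. Numer. Methods Engrg.* 63 (2005).
19. K. Höllig, U. Reif, J. Wipper, Weighted extended B-spline approximation of Dirichlet problems, *SIAM J. Numer. Anal.* 39 (2001).
20. S. Badia, F. Verdugo, A. F. Martín, The aggregated unfitted finite element method for elliptic problems, *Comput. Methods Appl. Mech. Engrg.* 336 (2018).
21. M. A. Dablain, The application of high-order differencing to the scalar wave equation, *Geophysics* 51 (1986).
22. J. W. Banks, T. Hagstrom, On Galerkin difference methods, *J. Comput. Phys.* 313 (2016).
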